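\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Decomposing Coverings One Cover at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gibson and Varadarajan proved that a $k$-fold covering by translates of a convex polygon can be
split efficiently into $\Omega(k)$ covers. We give a short, self-contained proof. After the usual
reduction to coloring points with respect to the wedges of the polygon, we find a set that has
between $1$ and $12n$ points in every wedge containing exactly $m$ points, where $n$ is the number
of sides and $m$ is arbitrary. The color classes are obtained by repeatedly removing such a set.
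The argument also lowers the constant in the wedge problem from $n^{O(n)}$ to $12n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A planar set $P$ is \emph{cover-decomposable} if, for some constant $c$, every finite collection of
translates of $P$ splits into two parts, each covering all the points that the whole collection
covers at least $c$ times. Pach \cite{pach86} established this property for centrally symmetric
convex polygons, Tardos and T\'oth \cite{tt07} for triangles, and P\'alv\"olgyi and T\'oth
\cite{pt10} for all convex polygons. It fails for disks \cite{pp16}. See \cite{survey} for a recent
survey.

It is natural to ask next how many covers can be extracted from a $k$-fold covering. For centrally
symmetric convex polygons, Pach and T\'oth \cite{pt09} obtained $\Omega(\sqrt{k})$ covers, and
Aloupis et al.\ \cite{acclor10} obtained $\Omega(k)$, which is the best possible order. Gibson and
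Varadarajan \cite{gv09,gv11} extended the linear bound to every convex polygon. They treat the $n$
vertices of the polygon in turn, assigning all the colors along a level curve belonging to the
current vertex. A case analysis of how the other wedges can meet this curve shows that their load
shrinks by a factor of at most $5n$ at each turn. We are not aware of another proof for arbitrary
convex polygons.

A different method was found by Smorodinsky and Yuditsky \cite{sy12} for halfplanes. They take a
minimal set of extreme points that meets every halfplane with exactly $m$ points, show that it meets
each of them at most twice, make it a color class, and repeat. Keszegh and P\'alv\"olgyi \cite{kp19}
developed such \emph{shallow hitting sets} into a general tool. Chekan and Ueckerdt \cite{cu22}
constructed them for the four families of axis-parallel quadrants taken together, that is, for the
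wedges of a square. Planken and Ueckerdt \cite{pu23} treated further axis-parallel ranges, and
remarked that shallow hitting sets are implicit in \cite{gv09}.

\subsection{Our Contributions}

We give a new proof of the theorem of Gibson and Varadarajan.

\begin{theorem}
\label{thm:main}
Every convex polygon $P$ has a constant $\alpha \geq 1$ with the following property. Given
$k \geq 1$ and a finite collection of translates of $P$, one can partition the collection in
polynomial time into $\lceil k/\alpha \rceil$ parts, so that a point lying in at least $k$ of the
translates is covered by every part.
\end{theorem}

The proof constructs one shallow hitting set for all the wedges of the polygon. It uses no level
curves, and the vertices of the polygon are handled independently of one another. The losses
incurred at the $n$ vertices therefore add up instead of multiplying, and the constant in the
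underlying wedge problem becomes $12n$, against $n^{O(n)}$ in \cite{gv09}. The constant $\alpha$
has a further factor that depends on the shape of $P$, as it does there. We do not revisit the
results of \cite{gv09} on sensors with unequal durations.

Several ingredients are borrowed. The reduction to wedges goes back to Pach \cite{pach86}. Pruning
a set of extreme points and peeling off one color at a time are from \cite{sy12,kp19}. The closest
argument to ours is that of Chekan and Ueckerdt \cite{cu22}, who show that the rectangle spanned by
three consecutive chosen points holds many input points. This suffices for a square, but a slanted
side can cut through such a rectangle and miss nearly everything in it. To deal with slanted sides
we take from \cite{gv09} the index sets $A_i$ and the idea of avoiding points that are extreme in
the corresponding directions. The new step is to combine the two: each chosen point keeps the wedge
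in which it is not extreme as a \emph{witness}, and a wedge of any type that contains many chosen
points must contain a fixed fraction of many disjoint witnesses.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelims} reduces Theorem~\ref{thm:main} to wedges and makes two observations about
wedges of a single type. Section~\ref{sec:algorithm} gives the coloring algorithm and its analysis.

\section{Decomposing Coverings: Preliminaries}
\label{sec:prelims}

Let $\bar P = -P$, and let $Q$ be the multiset of vectors $q$ for which $P+q$ is in the collection.
A point $z$ lies in $P+q$ exactly when $q$ lies in $\bar P+z$. So our task is to color $Q$ with
$\lceil k/\alpha\rceil$ colors in such a way that all colors appear in every translate of $\bar P$
that holds at least $k$ points of $Q$.

\paragraph{Polygons to Wedges.}
Let $p_0,\ldots,p_{n-1}$ be the vertices of $\bar P$ in cyclic order, with indices modulo $n$. Write
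\[
  \bar P=\{z : f_j(z)\le c_j \text{ for } j=0,\ldots,n-1\},
\]
where $f_j$ is a linear function that equals $c_j$ on the side $p_jp_{j+1}$. An \emph{$i$-wedge},
or wedge of \emph{type} $i$, is a set $\{f_{i-1}\le a,\ f_i\le b\}$ with $a,b\in\mathbb R$. We take
$P$ to be closed. The open case is the same, since open and closed wedges cut out the same subsets
of a finite set. We will prove the following.

\begin{theorem}
\label{thm:wedges}
For every integer $t\ge1$, a finite multiset $Y$ of points can be colored with $t$ colors, in time
polynomial in $|Y|$ and $t$, so that all $t$ colors appear in every wedge that holds more than
$12n(t-1)$ points of $Y$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, consider the open sets
$U_i=\{z: f_j(z)<c_j \text{ for all } j\ne i-1,i\}$. They cover $\bar P$, and inside $U_i$ the polygon
agrees with an $i$-wedge. By compactness there is a $\delta>0$ such that each set of diameter at most
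$\delta$ that meets $\bar P$ is contained in some $U_i$. Partition the plane into grid squares of
diameter $\delta$. A translate of $\bar P$ meets at most $\beta$ squares, for some $\beta$ depending
only on $P$, and within each of them it agrees with a wedge.

Put $\alpha=12n\beta$ and $t=\lceil k/\alpha\rceil$, and apply Theorem~\ref{thm:wedges} separately
to the points of $Q$ in each square. A translate holding $k$ points of $Q$ holds at least
$k/\beta>12n(t-1)$ of them in a single square, so it contains all $t$ colors. The running time is
polynomial, as there is nothing to do when $k>|Q|$.

\paragraph{General Position.}
In proving Theorem~\ref{thm:wedges} we may assume that each $f_j$ takes distinct values on $Y$.
To arrange this, move the $s$-th point of $Y$ by $s\varepsilon d$, where the vector $d$ is parallel to no
side of $\bar P$ and $\varepsilon>0$ is small. This breaks all ties and preserves all strict
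inequalities $f_j(p)<f_j(q)$. Hence a subset that was cut out by a wedge is still cut out by one.

\subsection{Wedges of One Type}
\label{sec:one}

Fix a set $Z\subseteq Y$ and an integer $m\ge1$. A wedge is \emph{tight} if it holds exactly $m$
points of $Z$. By general position, a wedge holding at least $m$ points of $Z$ can be shrunk to a
tight one by sliding one of its sides.

When discussing type $i$, we use $x=f_{i-1}$ and $y=f_i$ as coordinates, so that the $i$-wedges are
the lower left quadrants $\{x\le a,\ y\le b\}$. A point of $Z$ is \emph{extreme} if no other point
of $Z$ is both below it and to its left. Read from left to right, the extreme points descend. For
extreme points $u$ and $w$ with $u$ on the left, let $B(u,w)$ be the open axis-parallel box with upper
left corner $u$ and lower right corner $w$.

\begin{observation}
\label{obs:box}
Let $u,v,w$ be extreme points, from left to right. If an $i$-wedge $W$ contains $v$ but neither $u$
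nor $w$, then $W\cap Z\subseteq B(u,w)$.
\end{observation}

\begin{proof}
Since $u$ is to the left of $v$ and outside $W$, it is higher than all of $W$. So every
$q\in W\cap Z$ is below $u$, and is then to the right of $u$ because $u$ is extreme. Symmetrically,
$q$ is to the left of $w$ and above it.
\end{proof}

\begin{observation}
\label{obs:two}
Let $X$ be a set of extreme points that meets every tight $i$-wedge, and suppose that no proper
subset of $X$ does so. Then a tight $i$-wedge contains at most two points of $X$.
\end{observation}

\begin{proof}
Suppose a tight $i$-wedge $W$ contains $u,v,w\in X$, from left to right. Then $B(u,w)\subseteq W$.
As $v$ cannot be dropped from $X$, some tight $i$-wedge meets $X$ only in $v$. Its $m$ points lie in
$B(u,w)$ by Observation~\ref{obs:box}. Counting $u$ as well, $W$ holds more than $m$ points of $Z$,
a contradiction.
\end{proof}

\section{Decomposing Coverings: Algorithm}
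\label{sec:algorithm}

It remains to say which extreme points to use. In the coordinates of type $i$, write
$f_j=\lambda x+\mu y$. The coefficients are not both positive: otherwise $f_j$ would attain its
maximum over $\bar P$ only at $p_i$, and not along a whole side. Let $A_i$ be the set of indices $j$
for which both coefficients are negative. Thus
\begin{equation}
\label{eq:signs}
  \lambda,\mu<0 \ \text{ if } j\in A_i, \qquad\qquad \lambda\mu\le0 \ \text{ if } j\notin A_i .
\end{equation}
If $j\in A_i$, then $p_i$ is the only point at which $f_j$ attains its minimum over $\bar P$. The
sets $A_i$ are therefore disjoint, and $\sum_i|A_i|\le n$.

Let $r_i=|A_i|+1$, and let $W$ be a tight $i$-wedge. Call $v\in W\cap Z$ \emph{good for $W$} if
\[
  \bigl|\{q\in W\cap Z : f_j(q)\le f_j(v)\}\bigr|\ \ge\ m/r_i \qquad\text{for every } j\in A_i .
\]
Each $j\in A_i$ rules out fewer than $m/r_i$ of the $m$ points, so some point is good. Let $g(W)$ be
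the leftmost good point. It is extreme: by \eqref{eq:signs}, a point of $Z$ below it and to its left
would have a larger value of $f_j$ for every $j\in A_i$, and so would also be good for $W$.

Algorithm~\ref{alg:main} produces the coloring. In each round, the words tight, extreme and good
refer to the current $Z$ and $m$.

\begin{algorithm}[ht]
\caption{}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $Z\leftarrow Y$
\FOR{$\ell=t,t-1,\ldots,1$}
  \STATE $m\leftarrow 12n(\ell-1)+1$
  \FOR{each type $i$}
    \STATE $X_i\leftarrow\{g(W): W\text{ is a tight $i$-wedge}\}$
    \STATE Delete points from $X_i$ for as long as this leaves a set meeting every tight $i$-wedge.
  \ENDFOR
  \STATE Give color $\ell$ to the points of $X_0\cup\cdots\cup X_{n-1}$, and remove them from $Z$.
\ENDFOR
\STATE Give color $1$ to any points left in $Z$.
\end{algorithmic}
\end{algorithm}

Only the sets $W\cap Z$ matter to the algorithm, and there are $O(|Y|^2)$ of these for each type, so
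it runs in polynomial time. By Lemma~\ref{lem:key} below, the number of points that a round colors
in a tight wedge is at least $1$ and at most
\[
  \sum_{i}(4r_i+4)\ =\ 4\sum_i|A_i|+8n\ \le\ 12n .
\]
Now consider a wedge that holds at least $m=12n(\ell-1)+1$ uncolored points when round $\ell$ begins.
It contains a tight wedge, so it receives color $\ell$ and keeps at least $m-12n$ uncolored points.
This is the value of $m$ in the next round. By induction, a wedge holding more than $12n(t-1)$ points
of $Y$ receives all $t$ colors. Theorem~\ref{thm:wedges} thus follows from the lemma.

\begin{lemma}
\label{lem:key}
After the deletions in any round, a tight wedge $T$ of any type contains at most $4r_i+4$ points of
$X_i$.
\end{lemma}

\begin{proof}
We use the coordinates of type $i$ and write $r=r_i$. Suppose that $T$ contains points
$v_0,v_1,\ldots,v_{4r+4}$ of $X_i$, listed from left to right. For $s=0,\ldots,r$, let
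$B_s=B(v_{4s},v_{4s+4})$. These $r+1$ boxes have disjoint $x$-ranges. We will show that $T$ holds at
least $m/r$ points of $Z$ in each of them, with at most one exception. Together with $v_0$, which is
in no box, this puts more than $m$ points of $Z$ in $T$, a contradiction.

\medskip
\noindent\textbf{Each box holds a witness.}
Let $W_s$ be a tight $i$-wedge with $g(W_s)=v_{4s+2}$; see Figure~\ref{fig:box}. If $W_s$ contained
$v_{4s}$, it would also contain $v_{4s+1}$, which is below $v_{4s}$ and to the left of $v_{4s+2}$.
It would then contain three points of $X_i$, contrary to Observation~\ref{obs:two}. Likewise $W_s$
does not contain $v_{4s+4}$. By Observation~\ref{obs:box}, the $m$ points of $W_s\cap Z$ lie in $B_s$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
  \fill[gray!15] (-0.8,3.8) -- (6.3,-0.6) -- (7.4,-0.6) -- (7.4,4.7) -- (-0.8,4.7) -- cycle;
  \draw (-0.8,3.8) -- (6.3,-0.6);
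  \draw[dashed] (0,0) rectangle (6,4);
  \draw[thick] (-0.8,2.9) -- (4.4,2.9) -- (4.4,-0.6);
  \foreach \a/\b in {0/4, 1.2/3.3, 2.6/1.9, 4.9/0.6, 6/0} \fill (\a,\b) circle (2.4pt);
  \foreach \a/\b in {3.3/2.5, 4.0/2.1, 2.1/2.6, 3.9/1.25} \draw (\a,\b) circle (2pt);
  \node[above] at (0,4) {$v_{4s}$};
  \node[right] at (2.6,1.85) {$v_{4s+2}$};
  \node[right] at (6,0) {$v_{4s+4}$};
  \node at (0.5,0.4) {$B_s$};
  \node at (4.8,3.1) {$W_s$};
  \node at (6.8,3.6) {$H$};
\end{tikzpicture}
\caption{The points of the witness $W_s$ are confined to the dashed box. A halfplane $H$ (shaded) with
index in $A_i$ may cut the box, but it keeps $m/r$ of these points because it contains $v_{4s+2}$.}
\label{fig:box}
\end{figure}

\medskip
\noindent\textbf{One halfplane.}
Let $H=\{f_j\le c\}$ be one of the two halfplanes whose intersection is $T$. It contains all of
$v_0,\ldots,v_{4r+4}$. If $j\notin A_i$, then by \eqref{eq:signs} the maximum of $f_j$ over the closure
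of $B_s$ is attained at $v_{4s}$ or $v_{4s+4}$, so $H$ contains all of $B_s$. If $j\in A_i$, then $H$
holds at least $m/r$ points of $W_s\cap Z$, since $v_{4s+2}$ is good for $W_s$. In both cases $H$ holds
at least $m/r$ points of $B_s\cap Z$.

\medskip
\noindent\textbf{Both halfplanes.}
It now suffices to check that in every box, with at most one exception, $T$ agrees with one of its
two halfplanes. If one of them has its index outside $A_i$, it contains every box, and $T$ agrees
there with the other. Otherwise, by \eqref{eq:signs}, $T$ is the region on or above two non-vertical lines.
On each side of the vertical line through their crossing point, $T$ agrees with a single halfplane,
and this vertical line meets at most one box.
\end{proof}

\end{document}
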